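\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\M}{{\bf M}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\left\| #1 \right\|}
\newcommand{\inner}[1]{\langle #1 \rangle}

\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}
\newtheorem{Corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{Example}{Example}

\allowdisplaybreaks
\begin{document}
\title[Recovering a matrix from its pseudospectra]{Recovering a matrix from its pseudospectra: generic and exceptional cases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The $\eps$-pseudospectrum of $T \in \M_n(\C)$ is the set on which the resolvent of $T$ has norm greater than $1/\eps$. By studying the angles between eigenvectors, we prove that almost every matrix is determined, up to unitary equivalence and transposition, by just two of its pseudospectra. For exceptional matrices, even the complete list of singular values of every $T-zI$ can leave $\norm{T^2}$ uncertain by a factor of order $\sqrt{n}$, the largest order possible. Finally, we show that a single pseudospectrum suffices for almost every matrix precisely when $n \leq 3$.
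\end{abstract}

\maketitle

\section{Introduction}

For $\eps>0$, the \emph{$\eps$-pseudospectrum} of a matrix $T \in \M_n(\C)$ is the set
\begin{equation*}
\sigma_\eps(T) = \{ z \in \C : s_n(T-zI) < \eps \},
\end{equation*}
where $s_1 \geq \cdots \geq s_n$ denote singular values. Throughout, $n \geq 2$, $\norm{\cdot}$ is the operator norm, and $S \cong T$ means that $S = UTU^*$ for some unitary $U$. If $S \cong T$ or $S \cong T^t$, then $S$ and $T$ have the same pseudospectra, and $\norm{p(S)} = \norm{p(T)}$ for every polynomial $p$.

Pseudospectra are used in practice to predict the norms $\norm{p(T)}$. The problem of how much they really determine goes back to Greenbaum and Trefethen \cite{GT} (see also \cite[\S 47]{TE}), and most of the known answers are negative \cite{GT, Ostermann, Ransford, RR}. Fortier Bourque and Ransford \cite{FBR} showed that the norms can differ even when $S$ and $T$ have \emph{super-identical pseudospectra}, meaning that $s_k(S-zI) = s_k(T-zI)$ for all $k$ and $z$. For instance, we will see in Section \ref{SectionNorms} that
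\begin{equation}\label{eq-Pair}
\begin{pmatrix}
0&1&0&0&0&0\\ 0&0&0&1&2&0\\ 0&0&0&0&1&0\\ 0&0&0&0&0&1\\ 0&0&0&0&0&0\\ 0&0&0&0&0&0
\end{pmatrix}
\quad\text{and}\quad
\begin{pmatrix}
0&1&0&0&0&0\\ 0&0&0&1&\sqrt2&0\\ 0&0&0&\sqrt2&1&0\\ 0&0&0&0&0&1\\ 0&0&0&0&0&0\\ 0&0&0&0&0&0
\end{pmatrix}
\end{equation}
have super-identical pseudospectra, although their squares have norms $\sqrt5$ and $\sqrt3$. Such examples leave open whether a \emph{typical} matrix of size $n \geq 4$ can be recovered from its pseudospectra.

We show that it can. The method is borrowed from a different problem. Garcia, Poore, and Tener \cite{GPT}, building on \cite{BG}, decide whether $T$ is unitarily equivalent to a complex symmetric matrix by comparing the angles between the eigenvectors of $T$ with those between the eigenvectors of $T^*$. They find that data attached to pairs of eigenvectors suffice in dimension three, while longer products of inner products are needed in higher dimensions. Pseudospectra turn out to encode data of both kinds (Section \ref{SectionAngles}). This leads to an angle criterion for deciding whether $S \cong T$ or $S \cong T^t$ (Section \ref{SectionCriterion}), and then to our main result, that two pseudospectra determine almost every matrix (Section \ref{SectionTwo}). We next find the order of growth, as $n \to \infty$, of the worst discrepancy in examples such as \eqref{eq-Pair} (Section \ref{SectionNorms}). The last section shows that two pseudospectra can be replaced by one if $n \leq 3$, but not if $n \geq 4$ (Section \ref{SectionOne}).

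\section{Pseudospectra and angles}\label{SectionAngles}

The squares of the singular values of $T-zI$ are the roots in $t$ of $f_T(z,\overline{z},t)$, where
\begin{equation*}
f_T(z,w,t) = \det\big[ (T^*-wI)(T-zI) - tI \big].
\end{equation*}
A polynomial in $z,w$ which vanishes whenever $w = \overline{z}$ is zero. Hence $S$ and $T$ have super-identical pseudospectra if and only if $f_S = f_T$. For each fixed $t$, the coefficient of $w^n$ in $f_T$ is $(-1)^n\det(T-zI)$.

Suppose that $T$ has distinct eigenvalues $\lambda = (\lambda_1,\ldots,\lambda_n)$ and write $T = XDX^{-1}$ with $D = \diag(\lambda_1,\ldots,\lambda_n)$. The columns $x_i$ of $X$ and $y_i$ of $(X^*)^{-1}$ are eigenvectors of $T$ and $T^*$, respectively. We call $G = X^*X$ a \emph{Gram matrix} of $T$ and put $\widehat{G} = (G^{-1})^t$, so that
\begin{equation*}
G_{ij} = \inner{x_j,x_i}, \qquad \widehat{G}_{ij} = \inner{y_i,y_j}.
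\end{equation*}
Write $G' \sim G$ if $G' = \Delta^* G \Delta$ for some invertible diagonal $\Delta$. Two bases have the same Gram matrix exactly when they differ by a unitary matrix, and $\widehat{G}$ is a Gram matrix of $T^t = (X^t)^{-1}DX^t$. Thus if $S$ has eigenvalues $\lambda$ and Gram matrix $G'$, then
\begin{equation}\label{eq-Equivalence}
S \cong T \iff G' \sim G, \qquad\qquad S \cong T^t \iff G' \sim \widehat{G}.
\end{equation}

For sets $I,J \subseteq \{1,\ldots,n\}$ of equal size, let $G_{IJ}$ be the corresponding submatrix and put
\begin{equation*}
m_{IJ}(G) = \det G_{IJ} \, \det \widehat{G}_{IJ},
\end{equation*}
with $m_{\varnothing\varnothing} = 1$. Let $\chi(z,w) = \prod_i (\lambda_i-z)(\overline{\lambda_i}-w)$. Since
\begin{align*}
f_T &= (\det G)^{-1} \det\big[ (D^*-w)G(D-z) - tG \big] \\
&= \chi \det\big[ I - t(D-z)^{-1}G^{-1}(D^*-w)^{-1}G \big],
\end{align*}
expanding in principal minors and using the Cauchy--Binet formula gives
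\begin{equation}\label{eq-Expansion}
f_T = \sum_{|I| = |J|} (-t)^{|I|}\, m_{IJ}(G) \prod_{i \notin I} (\overline{\lambda_i}-w) \prod_{j \notin J} (\lambda_j-z).
\end{equation}
The coefficients with $|I|=|J|=1$ form the matrix $\Omega = \Omega(G)$ with entries
\begin{equation*}
\Omega_{ij} = G_{ij}\widehat{G}_{ij} = \inner{x_j,x_i}\inner{y_i,y_j}.
\end{equation*}
This is the overlap matrix of \cite{CM}, also known as the relative gain array of $G$ \cite{JS}. It depends only on the class of $G$ under $\sim$, and it lies in the real affine space $\A_n$ of selfadjoint matrices whose row sums all equal $1$. The numbers
\begin{equation}\label{eq-Coordinates}
\Re \Omega_{ij} \quad (1 \leq j<i \leq n), \qquad\qquad \Im \Omega_{ij} \quad (2 \leq j < i \leq n)
\end{equation}
are coordinates on $\A_n$, so $\dim \A_n = (n-1)^2$.

By partial fractions, \eqref{eq-Expansion} can be written uniquely as
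\begin{equation}\label{eq-H}
f_T = \chi \cdot \bigg( 1 - t \sum_{i,j} \frac{H_{ij}}{(\overline{\lambda_i}-w)(\lambda_j-z)} \bigg),
\end{equation}
where $H = H(G,\lambda,t)$ is a polynomial in $t$ and $H(G,\lambda,0) = \Omega(G)$. For real $t$ the matrix $H$ also lies in $\A_n$. Indeed, it is selfadjoint since $f_T(z,\overline{z},t)$ is real. It has the same column sums as $\Omega$ since the terms of $f_T/\chi$ with $|I| \geq 2$ are $O(w^{-2})$ as $w \to \infty$.

The next lemma says that a single pseudospectrum usually reveals $\lambda$ and one value of $H$.

\begin{Lemma}\label{LemmaLevel}
Suppose that $T$ has distinct eigenvalues and that $\Omega(G)$ has no zero entries. For all but finitely many $\eps>0$, every $S \in \M_n(\C)$ with $\sigma_\eps(S) = \sigma_\eps(T)$ satisfies $f_S(\cdot,\cdot,\eps^2) = f_T(\cdot,\cdot,\eps^2)$.
\end{Lemma}

\begin{proof}
Both polynomials have bidegree $(n,n)$, and the coefficient of $z^nw^n$ in each is $1$. Both vanish at $(z,\overline{z})$ for the infinitely many $z$ on the boundary of $\sigma_\eps(T)$. They are therefore equal if $f_T(\cdot,\cdot,\eps^2)$ is irreducible. The reducible forms of bidegree $(n,n)$ on $\mathbb{P}^1 \times \mathbb{P}^1$ make up a Zariski closed set, so we only need one $t$ for which $f_T(\cdot,\cdot,t)$ is an irreducible form.

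If there is none, then there are nontrivial factorizations $f_T(\cdot,\cdot,t_k) = g_kh_k$ with $0 \neq t_k \to 0$. After rescaling and passing to a subsequence, $g_k \to g$ and $h_k \to h$ with $gh = \chi$. Thus $g$ and $h$ divide the $2n$ lines $z = \lambda_j$ and $w = \overline{\lambda_i}$ into two nonempty classes. Some line $z = \lambda_j$ and some line $w = \overline{\lambda_i}$ must belong to different classes. These lines cross transversally at $p = (\lambda_j,\overline{\lambda_i})$, so for large $k$ the factors $g_k$ and $h_k$ have a common zero $p_k$, with $p_k \to p$. This is a critical point of $f_T(\cdot,\cdot,t_k)$ with critical value $0$.

However, $p$ is a nondegenerate critical point of $\chi$. For small $t$, the function $f_T(\cdot,\cdot,t)$ therefore has exactly one critical point near $p$, and its critical value is $t\,\partial_t f_T(p,0) + O(t^2)$. By \eqref{eq-Expansion},
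\begin{equation*}
\partial_t f_T(p,0) = -\Omega_{ij} \prod_{l \neq i} (\overline{\lambda_l}-\overline{\lambda_i}) \prod_{l \neq j} (\lambda_l-\lambda_j) \neq 0,
\end{equation*}
which is a contradiction.
\end{proof}

\section{An angle criterion}\label{SectionCriterion}

The Strong Angle Test of \cite{BG, GPT} compares the cyclic triple products of the normalized entries of $G$ with those of $\widehat{G}$. For our purposes it is more convenient to use the \emph{cross ratios}
\begin{equation*}
\rho^{ik}_{jl}(G) = \frac{G_{il}G_{kj}}{G_{ij}G_{kl}} \qquad (i \neq k,\ j \neq l).
\end{equation*}
For positive definite matrices without zero entries, these are complete invariants for $\sim$. Indeed, if $G$ and $G'$ have the same cross ratios, then $(G'_{ij}/G_{ij})$ is a selfadjoint matrix of rank one with positive diagonal, and so it has the form $(\overline{\delta_i}\delta_j)$.

The matrices of interest here are those which fail the Strong Angle Test as badly as possible. We call a positive definite matrix $G$ \emph{generic} if $\Omega(G)$ has no zero entries and, in case $n \geq 3$, every cross ratio of $G$ differs from the corresponding cross ratio of $\widehat{G}$.

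Almost every positive definite matrix is generic. To see this, note that a rational function on $\M_n(\C)$ which is not identically zero is nonzero at almost every selfadjoint matrix. This applies to the entries of $\Omega(G)$. It also applies to
\begin{equation*}
G_{12}G_{21}\widehat{G}_{11}\widehat{G}_{22} - G_{11}G_{22}\widehat{G}_{12}\widehat{G}_{21},
\quad\text{which equals $\tfrac12$ at}\quad
\begin{pmatrix} 1&1&0\\ 1&2&1\\ 1&0&1 \end{pmatrix} \oplus I_{n-3}.
\end{equation*}
Permuting rows and columns takes care of the other cross ratios.

\begin{Theorem}\label{TheoremAngle}
Let $G$ and $G'$ be positive definite, with $G$ generic. If $m_{IJ}(G') = m_{IJ}(G)$ whenever $|I|=|J| \leq 2$, then $G' \sim G$ or $G' \sim \widehat{G}$.
\end{Theorem}

\begin{proof}
Since $\Omega(G') = \Omega(G)$, neither $G'$ nor $\widehat{G'}$ has a zero entry. Let $I = \{i,k\}$, $J = \{j,l\}$, and $\rho = \rho^{ik}_{jl}$. Then
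\begin{equation*}
\rho(G)\rho(\widehat{G}) = \rho(\Omega), \qquad
\big(1-\rho(G)\big)\big(1-\rho(\widehat{G})\big) = \frac{m_{IJ}(G)}{\Omega_{ij}\Omega_{kl}},
\end{equation*}
and the same equations hold for $G'$. They determine the sum and the product of the two cross ratios, so $\rho(G')$ equals $\rho(G)$ or $\rho(\widehat{G})$. If $n=2$, there is only one pair $(I,J)$ and we are done.

If $n \geq 3$, then exactly one of the two alternatives holds, and we call it the \emph{type} of $(I,J)$. Reordering $I$ or $J$ inverts the cross ratios and does not affect the type. For distinct $j,l,p$, the identity
\begin{equation*}
\rho^{ik}_{jl}\,\rho^{ik}_{lp}\,\rho^{ik}_{pj} = 1
\end{equation*}
holds for each of $G$, $\widehat{G}$, and $G'$. Two of the pairs $(I,\{j,l\})$, $(I,\{l,p\})$, $(I,\{p,j\})$ have the same type, and the identity forces the third to have that type too. Thus the type is unchanged when one element of $J$ is replaced. The same argument applies to $I$, so all pairs have the same type. In other words, $G'$ has either all the cross ratios of $G$ or all those of $\widehat{G}$.
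\end{proof}

\section{Two pseudospectra suffice}\label{SectionTwo}

Fortier Bourque and Ransford \cite{FBR} proved that super-identical pseudospectra force $S \cong T$ or $S \cong T^t$ if $n \leq 3$, but not if $n=4$ (see \cite{BCS} for more on low dimensions). In general, $S$ and $T$ must at least be similar \cite{AGV}. The closest predecessor of our main theorem is another result of \cite{FBR}, obtained by invariant theory. It provides an integer $m(n)$ such that, outside a null subset of $\M_n(\C)$, any family with super-identical pseudospectra falls into at most $m(n)$ unitary equivalence classes. We show that one can take $m(n)=2$, and that far less information is needed.

\begin{Theorem}\label{TheoremTwo}
For each $n$ there is a nonzero real polynomial $R$, in $\eps$, $\eps'$, and the real and imaginary parts of the entries of $T$, with the following property. If $\eps,\eps'>0$ and $R(T,\eps,\eps') \neq 0$, then every $S \in \M_n(\C)$ for which
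\begin{equation*}
\sigma_\eps(S) = \sigma_\eps(T) \quad\text{and}\quad \sigma_{\eps'}(S) = \sigma_{\eps'}(T)
\end{equation*}
satisfies $S \cong T$ or $S \cong T^t$.
\end{Theorem}

Theorem \ref{TheoremAngle} cannot be applied directly, because for $n \geq 4$ the polynomial \eqref{eq-Expansion} records only certain linear combinations of the $m_{IJ}$ with $|I|=2$. We get around this by showing that $\Omega(G)$ leaves only finitely many candidates for $G$. This list does not depend on the eigenvalues, which can then be varied to eliminate the false candidates.

Let $\PP_n^+$ be the set of positive definite matrices with unit diagonal and nonnegative first row. It meets every class of $\sim$. Let $\PP_n \subseteq \PP_n^+$ consist of the matrices whose first row is strictly positive. This is a convex open subset of a real affine space of dimension $(n-1)^2$. We call $G \in \PP_n$ \emph{regular} if the derivative of $\Omega:\PP_n \to \A_n$ at $G$ is invertible. The single point of $\PP_1$ counts as regular. Two lemmas precede the proof of the theorem.

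\begin{Lemma}\label{LemmaBorder}
Let $G_0 \in \PP_{n-1}$ be regular and suppose that $\Omega(G_0)$ has no zero entries. For all small $\delta>0$ there is a regular $G_\delta \in \PP_n$ such that $\Omega(G_\delta)$ depends only on $\delta$ and $\Omega(G_0)$, and $G_\delta \to G_0 \oplus 1$ as $\delta \to 0$.
\end{Lemma}

\begin{proof}
For $F \in \PP_{n-1}$ and $b \in \C^{n-1}$ with $b_1>0$, consider
\begin{equation*}
G = \begin{pmatrix} F & \delta b \\ \delta b^* & 1 \end{pmatrix}.
\end{equation*}
Block inversion shows that for $i,j<n$ we have
\begin{equation*}
\Omega_{ij}(G) = \Omega_{ij}(F) + O(\delta^2), \qquad
\Omega_{nj}(G) = -\delta^2\, \overline{b_j}\,(F^{-1}b)_j + O(\delta^4).
\end{equation*}
Divide those coordinates \eqref{eq-Coordinates} which have $i=n$ by $-\delta^2$. The resulting function of $(F,b,\delta)$ is real analytic across $\delta=0$. There it consists of $\Omega(F)$ and the numbers $\overline{b_j}(F^{-1}b)_j$, with only the real part retained for $j=1$.

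Let $K = G_0^{-1}$. At $F = G_0$ and $b = (K_{11}^{-1/2},0,\ldots,0)$, these numbers are $1,0,\ldots,0$. Their differentials with respect to $b$ are $K_{11}^{-1/2}K_{j1}\,d\overline{b_j}$ for $j \geq 2$, and $2K_{11}^{1/2}\,db_1$ plus terms in the other variables for $j=1$. Since $K_{j1} \neq 0$ and $G_0$ is regular, the derivative with respect to $(F,b)$ is invertible. By the Implicit Function Theorem, we can choose $(F,b)$ for small $\delta$ so that the rescaled coordinates remain equal to $(\Omega(G_0),1,0,\ldots,0)$ and the derivative remains invertible. This defines $G_\delta$.
\end{proof}

The Jacobian of $\Omega$ is a rational function on $\PP_n$, so if one point is regular, then almost every point is. Lemma \ref{LemmaBorder} and induction now show that this is the case for every $n$.

We use some standard facts about semialgebraic sets \cite[Ch.~2]{BCR}. A set defined by polynomial inequalities and quantifiers is semialgebraic. Semialgebraic maps do not increase dimension, and those with finite fibers preserve it. A discrete semialgebraic set is finite, and a semialgebraic null set lies in the zero set of a nonzero polynomial. In particular, all of the exceptional sets below are semialgebraic, so Fubini's Theorem applies to them.

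\begin{Lemma}\label{LemmaFinite}
Fix distinct $\lambda_1,\ldots,\lambda_n$. For $t=0$, and for all but finitely many other real $t$, the set
\begin{equation*}
\{ G' \in \PP_n^+ : H(G',\lambda,t) = H(G,\lambda,t) \}
\end{equation*}
is finite for almost every $G \in \PP_n$.
\end{Lemma}

\begin{proof}
At a fixed regular point, the Jacobian of $\Psi = H(\cdot,\lambda,t)$ is a polynomial in $t$ which is nonzero at $t=0$. Suppose that $t$ is not one of its roots. Let $Z$ consist of $\PP_n^+ \setminus \PP_n$ together with the critical points of $\Psi$ in $\PP_n$. Then $Z$, and hence $\Psi(Z)$, has dimension less than $(n-1)^2$. The restriction of $\Psi$ to $\PP_n^+ \setminus Z$ has discrete, and hence finite, fibers. Therefore $\Psi^{-1}(\Psi(Z))$ also has dimension less than $(n-1)^2$. For $G$ outside of this set, the fiber through $G$ avoids $Z$ and is finite.
\end{proof}

\begin{proof}[Proof of Theorem \ref{TheoremTwo}]
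The triples $(T,\eps,\eps')$ for which the conclusion fails form a semialgebraic set, so it is enough to prove that this set is null. Off a closed null set, the maps sending $(X,\lambda)$ to $T = XDX^{-1}$ and to $(G,\lambda)$, where $G \in \PP_n$ and $G \sim X^*X$, are submersions. We may therefore work with almost every $(G,\lambda) \in \PP_n \times \C^n$ in place of almost every $T$.

We first claim that for almost every $T$,
\begin{equation}\label{eq-Claim}
f_S = f_T \quad\Longrightarrow\quad S \cong T \ \text{ or } \ S \cong T^t.
\end{equation}
By Lemma \ref{LemmaFinite} with $t=0$, almost every $G$ is generic and shares its value of $\Omega$ with only finitely many members of $\PP_n^+$. Fix such a $G$ and let $G_1,\ldots,G_d$ be those members which are equivalent to neither $G$ nor $\widehat{G}$. Suppose that $S$ violates \eqref{eq-Claim}. Then $S$ has eigenvalues $\lambda$ and, by \eqref{eq-Equivalence} and \eqref{eq-H}, some $G_k$ is a Gram matrix of $S$. Comparing coefficients of $t^2$ in \eqref{eq-Expansion} at $z=w=0$ gives
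\begin{equation*}
\sum_{|I|=|J|=2} \big( m_{IJ}(G_k) - m_{IJ}(G) \big) \prod_{i \notin I} \overline{\lambda_i} \prod_{j \notin J} \lambda_j = 0.
\end{equation*}
The monomials in $\lambda,\overline{\lambda}$ which appear here are distinct, and by Theorem \ref{TheoremAngle} their coefficients are not all zero. Thus $\lambda$ lies in one of $d$ null sets, which proves the claim.

Next, Lemmas \ref{LemmaLevel} and \ref{LemmaFinite} show that for almost every $(T,\eps)$, the matrices $S$ with $\sigma_\eps(S) = \sigma_\eps(T)$ form finitely many unitary equivalence classes. Fix such a pair for which $T$ also satisfies \eqref{eq-Claim} and the hypotheses of Lemma \ref{LemmaLevel}. Let $S_1,\ldots,S_r$ represent the classes other than those of $T$ and $T^t$. By \eqref{eq-Claim} we have $f_{S_k} \neq f_T$, so $f_{S_k}(\cdot,\cdot,t) = f_T(\cdot,\cdot,t)$ for only finitely many $t$. By Lemma \ref{LemmaLevel} again, for all but finitely many $\eps'$ we have $\sigma_{\eps'}(S_k) \neq \sigma_{\eps'}(T)$ for every $k$. Hence the exceptional triples form a null set.
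\end{proof}

\begin{Corollary}\label{CorollaryGeneric}
There is a proper real algebraic subset $E$ of $\M_n(\C)$ such that if $T \notin E$ and $S \in \M_n(\C)$ has the same pseudospectra as $T$, then $S \cong T$ or $S \cong T^t$. In particular, $\norm{p(S)} = \norm{p(T)}$ for every polynomial $p$.
\end{Corollary}

\begin{proof}
Let $E$ be the set of $T$ for which $R(T,\cdot,\cdot)$ is the zero polynomial.
\end{proof}

If $n \geq 3$ and $G$ is generic, then $T \not\cong T^t$ by \eqref{eq-Equivalence}. The value $m(n)=2$ is therefore the least possible.

\section{Exceptional matrices: norms of polynomials}\label{SectionNorms}

Let $\kappa_n$ be the least constant such that $\norm{p(S)} \leq \kappa_n \norm{p(T)}$ for all polynomials $p$ and all $S,T \in \M_n(\C)$ with super-identical pseudospectra. Ransford and Walsh \cite{RW} improved the earlier bound $\kappa_n \leq \sqrt{n}$ (see \cite{FBR}) to $\kappa_n \leq \sqrt{n-2}$ for $n \geq 4$, and showed that equality holds for $n=4$. These results do not decide whether equality holds for larger $n$, or even whether $\kappa_n$ is unbounded. The following theorem answers both questions.

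\begin{Theorem}\label{TheoremNorms}
If $n \geq 5$, then
\begin{equation*}
\sqrt{2\lfloor n/6 \rfloor} \;\leq\; \kappa_n \;<\; \sqrt{n-2}.
\end{equation*}
The lower bound holds even if one allows only $p(z) = z^2$ and matrices with $S^4 = T^4 = 0$.
\end{Theorem}

Our examples have the following form. Let $\Pi$ be the $m \times 2m$ matrix $(I_m \ \ 0)$. For $C \in \M_{2m}(\C)$, define a $6m \times 6m$ matrix on $\C^m \oplus \C^{2m} \oplus \C^{2m} \oplus \C^m$ by
\begin{equation*}
T_C = \begin{pmatrix} 0&\Pi&0&0\\ 0&0&C&0\\ 0&0&0&\Pi^*\\ 0&0&0&0 \end{pmatrix}.
\end{equation*}
Then $T_C^4=0$ and
\begin{equation}\label{eq-Square}
\norm{T_C^2} = \max\{ \norm{\Pi C}, \norm{C\Pi^*} \}.
\end{equation}

\begin{Lemma}\label{LemmaChain}
The singular values of $T_C-zI$ depend only on $z$ and on the polynomial
\begin{equation*}
q_C(a,b) = \det \begin{pmatrix} aI_m \oplus bI_m & -C \\ -C^* & aI_m \oplus bI_m \end{pmatrix}.
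\end{equation*}
\end{Lemma}

\begin{proof}
These singular values are determined by the determinant of
\begin{equation*}
\begin{pmatrix} sI & -(T_C-zI) \\ -(T_C-zI)^* & sI \end{pmatrix}
\end{equation*}
for large real $s$. List its eight block rows and columns in the order $5,1,6,2,7,3,8,4$. The matrix becomes block tridiagonal and selfadjoint, with $sI$ on the diagonal and
\begin{equation*}
\overline{z}I,\quad -\Pi,\quad \overline{z}I,\quad -C,\quad \overline{z}I,\quad -\Pi^*,\quad \overline{z}I
\end{equation*}
on the superdiagonal. Eliminate three blocks from each end by taking Schur complements. With $b = s-|z|^2/s$, the pivots at either end are $sI_m$, $bI_m$, and $(s-1/b)I_m \oplus sI_m$. None of these depends on $C$. What remains is the matrix defining $q_C(a,b)$, with $a = s-|z|^2/(s-1/b)$.
\end{proof}

\begin{Example}\label{ExampleContinuum}
If $m=1$, then
\begin{equation*}
q_C = a^2b^2 - |C_{11}|^2b^2 - |C_{22}|^2a^2 - (|C_{12}|^2+|C_{21}|^2)ab + |\det C|^2.
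\end{equation*}
This polynomial is the same for all of the matrices
\begin{equation*}
C = \begin{pmatrix} 1 & 2\cos\theta \\ -2ie^{2i\theta}\sin\theta & 1 \end{pmatrix}, \qquad 0 \leq \theta \leq \frac{\pi}{4},
\end{equation*}
because $\det C = e^{4i\theta}$. The corresponding $T_C$ therefore have super-identical pseudospectra, while $\norm{T_C^2}^2 = 1+4\cos^2\theta$. The endpoints give the pair \eqref{eq-Pair}. Adding a zero summand, we obtain for each $n \geq 6$ a continuum of unitary equivalence classes with super-identical pseudospectra. Thus the exceptional set in the finiteness theorem of \cite{FBR} cannot be removed.
\end{Example}

For larger $m$ we deform $C$ while keeping $q_C$ fixed. Two-variable determinants of this kind are familiar as conserved quantities of integrable systems \cite{AHH}, although we need only the Implicit Function Theorem.

\begin{proof}[Proof of Theorem \ref{TheoremNorms}]
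\emph{The lower bound.} We may assume that $m = \lfloor n/6 \rfloor \geq 1$ and, by adding zero summands, that $n=6m$. Let $L = \diag(1,2,\ldots,m)$. For $U,V \in \M_m(\C)$ and $\delta>0$, put
\begin{equation*}
C = C(U,V,\delta) = \begin{pmatrix} \delta L & U+V \\ (U-V)^* & \delta^{-2}L \end{pmatrix}.
\end{equation*}
In the matrix defining $q_C$, group together the two blocks containing $a$ and the two containing $b$. Conjugating each group by $\frac{1}{\sqrt2}\big(\begin{smallmatrix} I&I\\ I&-I \end{smallmatrix}\big)$ yields
\begin{equation*}
q_C(a,b) = \det \begin{pmatrix} a-\delta\Lambda & -W \\ -W^* & b-\delta^{-2}\Lambda \end{pmatrix},
\qquad
\Lambda = \begin{pmatrix} L&0\\ 0&-L \end{pmatrix}, \quad
W = \begin{pmatrix} U&-V\\ V&-U \end{pmatrix}.
\end{equation*}
Index the rows and columns of $W$ by the diagonal entries $\pm1,\ldots,\pm m$ of $\Lambda$. Arguing as for \eqref{eq-Expansion} and \eqref{eq-H}, we find that
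\begin{align*}
\frac{\delta^{2m}\, q_C(\delta a,\delta^{-2}b)}{\det(a-\Lambda)\det(b-\Lambda)}
&= \det\big[ I - \delta(a-\Lambda)^{-1}W(b-\Lambda)^{-1}W^* \big] \\
&= 1 - \delta \sum_{j,k} \frac{h_{jk}(U,V,\delta)}{(a-j)(b-k)}.
\end{align*}
Here the $h_{jk}$ are real polynomials in $\delta$ and the real and imaginary parts of the entries of $U$ and $V$, and $h_{jk}(U,V,0) = |W_{jk}|^2$. The definition of $q_C$ shows that $q_C(-a,-b) = q_C(a,b)$, so $h_{-j,-k} = h_{jk}$. For fixed $\delta$, it follows that $q_C$ is determined by the vector $h(U,V,\delta)$ of the $2m^2$ numbers $h_{jk}$ with $j>0$. At $\delta=0$, this vector lists the squared moduli of the entries of $U$ and $V$. In particular, $h(\cdot,\cdot,0)$ is a submersion wherever all of these entries are nonzero.

Let $J_m$ be the $m \times m$ matrix of all ones and let $F_m = (e^{2\pi i jk/m})_{j,k=1}^m$, so that $\norm{J_m} = m$ and $\norm{F_m} = \sqrt{m}$. Since $h(F_m,iF_m,0) = h(J_m,J_m,0)$, the Implicit Function Theorem provides $(U_\delta,V_\delta) \to (F_m,iF_m)$ such that
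\begin{equation*}
h(U_\delta,V_\delta,\delta) = h(J_m,J_m,\delta)
\end{equation*}
for small $\delta>0$. By Lemma \ref{LemmaChain}, the matrices $S = T_{C(J_m,J_m,\delta)}$ and $T = T_{C(U_\delta,V_\delta,\delta)}$ have super-identical pseudospectra. The large block $\delta^{-2}L$ does not appear in \eqref{eq-Square}, so as $\delta \to 0$ we have
\begin{equation*}
\norm{S^2} \to \norm{2J_m} = 2m, \qquad \norm{T^2} \to \norm{(1 \pm i)F_m} = \sqrt{2m}.
\end{equation*}
Thus $\kappa_n \geq \sqrt{2m}$.
\medskip

\noindent\emph{The upper bound.} We start from the invariants used in \cite{FBR, RW}. If $f_S = f_T$, then $S$ and $T$ have the same characteristic polynomial. Moreover, the logarithmic derivative of $f_T$ with respect to $t$ at $t=0$ is $-\tr[(T-zI)^{-1}(T^*-wI)^{-1}]$. Expanding at infinity shows that $\tr S^j{S^*}^k = \tr T^j{T^*}^k$ for all $j,k \geq 0$. Hence the Hilbert--Schmidt norms $\norm{r(S)}_2$ and $\norm{r(T)}_2$ agree for every polynomial $r$.

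By \cite{RW}, we need only rule out $\kappa_n = \sqrt{n-2}$. If this holds, then taking a limit of normalized pairs $p(S),p(T)$ produces matrices $P,Q$ with the same characteristic polynomial such that
\begin{equation}\label{eq-Limit}
\norm{P}^2 = n-2, \qquad \norm{Q} = 1, \qquad \norm{r(P)}_2 = \norm{r(Q)}_2 \ \text{ for every polynomial $r$}.
\end{equation}
Let $\alpha_j = s_j(P)^2$, $\beta_j = s_j(Q)^2$, and $s = \alpha_2+\cdots+\alpha_n$. Then $\sum_j \beta_j = n-2+s$, so $s \leq 2$. By the Cayley--Hamilton Theorem, a single polynomial $r$ yields the adjugates of both $P$ and $Q$. Thus $e_{n-1}(\alpha) = e_{n-1}(\beta)$, where $e_{n-1}$ is the elementary symmetric polynomial of degree $n-1$.

The inequality $e_{n-1}(\beta) \geq \sum_j \beta_j - (n-2)$ holds at the vertices of $[0,1]^n$. Both sides are affine in each variable, so it holds on the entire cube, and therefore $e_{n-1}(\beta) \geq s$. Now let $u = s/(n-1) \leq \frac12$. If $s>0$, then Maclaurin's inequalities and the hypothesis $n \geq 5$ give
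\begin{equation*}
e_{n-1}(\alpha) \leq (n-2)(n-1)u^{n-2} + u^{n-1} < s(n-1)u^{n-3} \leq s(n-1)u^2 \leq \frac{4s}{n-1} \leq s,
\end{equation*}
which is impossible. Hence $s=0$, so that $P$ has rank one and $Q$ has rank at least $n-2$.

Finally, $P^2 = \mu P$ with $\mu = \tr P = \tr Q$, and so $Q^2 = \mu Q$ by \eqref{eq-Limit}. If $\mu \neq 0$, then $Q/\mu$ is an idempotent of trace one and $Q$ has rank one. If $\mu=0$, then $Q$ has rank at most $n/2$. In both cases the rank of $Q$ is less than $n-2$, a contradiction.
\end{proof}

Theorem \ref{TheoremNorms} shows that $\kappa_n$ has order $\sqrt{n}$. We have not determined its exact value for $n \geq 5$.

\section{One pseudospectrum: dimension three versus dimension four}\label{SectionOne}

A single pseudospectrum reveals the matrix $H$, which is a perturbation of the pairwise data $\Omega$. In this respect it resembles the Weak Angle Test of \cite{GPT}, and it stops being sufficient in the same dimension. Let us say that $\sigma_\eps(T)$ \emph{determines} $T$ if every $S \in \M_n(\C)$ with $\sigma_\eps(S) = \sigma_\eps(T)$ satisfies $S \cong T$ or $S \cong T^t$.

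\begin{Theorem}\label{TheoremOne}
Fix $\eps>0$. If $n \leq 3$, then $\sigma_\eps(T)$ determines $T$ for almost every $T \in \M_n(\C)$. If $n \geq 4$, then there is a nonempty open set of matrices $T$ which are not determined by $\sigma_\eps(T)$.
\end{Theorem}

\begin{proof}
Since $\sigma_{c\eps}(cT) = c\,\sigma_\eps(T)$ for $c>0$, it suffices to prove the corresponding statements for pairs $(T,\eps)$.

Suppose that $n \leq 3$. Jacobi's formula for the minors of an inverse shows that $m_{IJ}$ is unchanged when $I$ and $J$ are replaced by their complements. Every $m_{IJ}$ is therefore either $1$ or an entry of $\Omega$. For fixed $\lambda$, it follows that $H$ is obtained from $\Omega$ by an affine map which depends polynomially on $t$ and is the identity at $t=0$. This map is injective for all but finitely many $t$. The first assertion now follows from Lemma \ref{LemmaLevel}, Theorem \ref{TheoremAngle}, and \eqref{eq-Equivalence}.

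For $n \geq 4$, call $G,G' \in \PP_n$ \emph{twins} if both are regular, $\Omega(G) = \Omega(G')$, and $G'$ is equivalent to neither $G$ nor $\widehat{G}$. The last condition survives small perturbations, because after normalizing diagonals the relation $\sim$ is given by the action of a compact torus.

We first construct twins for $n=4$. For $z_1,\ldots,z_4>0$, real $\theta$, nonzero $a,b \in \C$, and small $\delta>0$, let $G = I+N$, where
\begin{equation*}
N = \begin{pmatrix}
0 & \delta^2 a & \delta z_1 & \delta z_2 \\
\delta^2 \overline{a} & 0 & \delta z_3 & \delta z_4 e^{i\theta} \\
\delta z_1 & \delta z_3 & 0 & \delta^2 b \\
\delta z_2 & \delta z_4 e^{-i\theta} & \delta^2 \overline{b} & 0
\end{pmatrix}.
\end{equation*}
After conjugation by a diagonal unitary matrix, these nine real parameters are local coordinates on $\PP_4$ for each fixed $\delta$. From $G^{-1} = I-N+N^2-N^3+\cdots$ we obtain, up to real analytic errors which are $O(\delta^2)$,
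\begin{align*}
-\delta^{-2} \Re(\Omega_{13},\Omega_{14},\Omega_{23},\Omega_{24}) &= (z_1^2,z_2^2,z_3^2,z_4^2), \\
\delta^{-4}\, \Omega_{12} &= a\,(z_1z_3 + z_2z_4e^{i\theta} - \overline{a}), \\
\delta^{-4}\, \Omega_{34} &= b\,(z_1z_2 + z_3z_4e^{-i\theta} - \overline{b}), \\
\delta^{-4} \Im \Omega_{13} &= z_1(z_2 \Im b - z_3 \Im a - z_2z_3z_4 \sin\theta).
\end{align*}
The left-hand sides are coordinates on $\A_4$, since the row sums determine the remaining entries.

At a point with $z_1=\cdots=z_4=1$, $\theta=0$, and $a,b$ real, the derivative of the right-hand sides splits into two blocks. The block for the real parts, in the variables $z_k,\Re a,\Re b$, is invertible if $a \neq 1$ and $b \neq 1$. The block for the three imaginary parts, in the variables $\Im a,\Im b,\theta$, is
\begin{equation*}
\begin{pmatrix} 2&0&a\\ 0&2&-b\\ -1&1&-1 \end{pmatrix},
\end{equation*}
whose determinant is $2(a+b-2)$. Both blocks are invertible at $(a,b) = (3,4)$ and at $(a,b) = (-1,4)$, and the right-hand sides agree at these two points. For small $\delta$, the Implicit Function Theorem therefore gives regular $G$ and $G'$ with $\Omega(G) = \Omega(G')$, whose parameters tend to the first and second point, respectively. As $\delta \to 0$, the pair of cross ratios
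\begin{equation*}
\bigg( \frac{G_{12}G_{33}}{G_{13}G_{32}},\ \frac{G_{34}G_{11}}{G_{31}G_{14}} \bigg)
\end{equation*}
tends to $(3,4)$ for $G$, to $(-1,-2)$ for $\widehat{G}$, and to $(-1,4)$ for $G'$. Thus $G$ and $G'$ are twins for small $\delta$.

Now suppose that $G_0,G_0' \in \PP_{n-1}$ are twins. Since $\Omega$ is a local diffeomorphism at both points, we may perturb them so that their common value of $\Omega$ has no zero entries. Lemma \ref{LemmaBorder} gives regular matrices $G_\delta \to G_0 \oplus 1$ and $G_\delta' \to G_0' \oplus 1$ with $\Omega(G_\delta) = \Omega(G_\delta')$, and these are twins for small $\delta$. Hence twins exist for every $n \geq 4$.

Finally, fix twins $G_0,G_0' \in \PP_n$ and a list $\lambda^0$ of distinct eigenvalues. Recall that $H$ takes values in $\A_n$ and reduces to $\Omega$ at $t=0$. By the Implicit Function Theorem, for every $(G,\lambda,t)$ near $(G_0,\lambda^0,0)$ there is a $G'$ near $G_0'$ with $H(G',\lambda,t) = H(G,\lambda,t)$. Let $T$ and $S$ have eigenvalues $\lambda$ and Gram matrices $G$ and $G'$, respectively. Then $S$ is unitarily equivalent to neither $T$ nor $T^t$, although $f_S(\cdot,\cdot,t) = f_T(\cdot,\cdot,t)$.

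Since the eigenvalues are distinct, $s_{n-1}(T-zI)$ and $s_{n-1}(S-zI)$ have a positive lower bound which is uniform in $z \in \C$ and in the nearby parameters. For small $t = \eps^2>0$, we therefore have
\begin{equation*}
\sigma_\eps(T) = \{ z : f_T(z,\overline{z},\eps^2) < 0 \} = \{ z : f_S(z,\overline{z},\eps^2) < 0 \} = \sigma_\eps(S).
\end{equation*}
This holds on a nonempty open set of pairs $(T,\eps)$, as required.
\end{proof}

\end{document}
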